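# Optimal weak value estimation from copies and reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The controlled-SWAP protocol of Chiribella, Simonov and Zhao estimates weak values at a cost that is independent of the dimension, but grows as $1/(\epsilon\mu)^2$ for error $\epsilon$ and overlap $\mu$ between the initial and final states. Here we determine, up to universal constants, the smallest dimension-independent error attainable with any number of copies of the two states and any number of reflections about their purifications. The answer depends on the overlap, the weak value, and a double weak value. When the last two are bounded and the states come from reversible circuits, $\Theta\big(\epsilon^{-1}\mu^{-1/2}+(\epsilon\mu)^{-2/3}\big)$ uses of the circuits are necessary and sufficient. At fixed error, this is the cube root of the controlled-SWAP cost. It is also below the cost $1/\mu$ reached by amplitude estimation or by collective measurements. The protocol needs no prior information on the states, and the lower bound holds for all adaptive protocols.

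## I. Introduction

The weak values of Aharonov, Albert and Vaidman [1] describe a quantum system between a pre-selection and a post-selection. They can lie far outside the spectrum of the observable when the two selected states are nearly orthogonal, an effect used in amplification experiments [2]. They are also defined for mixed states [3].

Weak values can be estimated without weak interactions. Wagner *et al.* [4] did so with cyclic shift tests. Chiribella, Simonov and Zhao [5] then removed the dependence on the dimension by using a controlled-SWAP gate. For an observable of unit norm, their Theorem 1 estimates a weak value $W$ to error $\epsilon$, with failure probability $\delta$, from

$$
O\!\left(\frac{(1+|W|)^2}{\epsilon^2\mu^2}\ln\frac1\delta\right) \tag{1}
$$

copies of two states with overlap $\mu$.

This cost is largest in the regime of small overlap, where weak values are most useful. Two standard remedies are available. One is to measure many copies jointly, as in overlap estimation [6, 7]. The other, when the preparation devices are reversible, is amplitude estimation [8]. For general mixed states, neither takes the cost below $1/\mu$.

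In this paper we show that the cost can be lowered to $\mu^{-2/3}$, and no further. More generally, we find the optimal error for every combination of copies and reflections, with no logarithmic gap. The gain beyond $1/\mu$ requires coherent access to the preparations, which is a stronger resource than the copies counted in Eq. (1). Our lower bound shows that copies alone cannot provide this gain.

Our protocol builds on two earlier ideas. Kothari and O'Donnell [9] estimate a mean by Grover iterations with complex phases. Xiong [10] recently observed, in the context of entropy estimation, that one can approximately reflect about a batch of $n$ samples with $\widetilde O(\sqrt n)$ queries, and used this to estimate statistics of the batch. A similar balance between preparing and querying a batch appears in Ambainis's element distinctness algorithm [11]. We merge the two ideas into one walk, which has no logarithmic overhead and reuses its batch. The closest earlier lower bound is that of Belovs and Rosmanis [12], who obtained tight tradeoffs between copies and reflections for approximate counting, in a model introduced in Ref. [13].

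Section II presents the protocol and its error. Section III establishes optimality and compares the result with earlier schemes. Section IV concludes. The longer proofs are in the appendices.

## II. Weak value estimation

### A. Weak values and access to the states

Let $\rho$ and $\sigma$ be the unknown initial and final states on a Hilbert space $\mathcal H$. Let $A$ and $B$ be known self-adjoint operators, rescaled so that $\|A\|,\|B\|\le1$. We write

$$
F(A,B):=\operatorname{Tr}[A\rho B\sigma],\qquad \mu:=F(I,I)>0 .
$$

The weak value of $A$ is $W:=F(A,I)/\mu$. The ratio $W_2(A,B):=F(A,B)/\mu$ is the double weak value of Ref. [5]. The cost of estimating $W$ will depend on

$$
V:=\sqrt{W_2(A,A)} .
$$

Since $F(A,B)$ is the Hilbert–Schmidt product of $\sqrt\sigma B\sqrt\rho$ and $\sqrt\sigma A\sqrt\rho$, one has $|W|\le V\le\mu^{-1/2}$. For pure states, $V=|W|$. If $A$ commutes with either state, then $V\le1$.

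Let $\Psi,\Phi\in\mathcal H\otimes\mathcal R$ be arbitrary, unknown purifications of $\rho$ and $\sigma$.

**Definition 1.** A *$(k,Q)$-protocol* is a quantum circuit that receives $k\ge1$ copies of each of $\Psi$ and $\Phi$. It contains at most $Q\ge0$ controlled applications of each of the reflections $2\Psi\Psi^\dagger-I$ and $2\Phi\Phi^\dagger-I$.

A *$T$-call protocol* instead has access to unitaries that prepare $\Psi$ and $\Phi$ from a fixed vector. It contains at most $T$ controlled applications of each unitary or its inverse, and it must work for every choice of these unitaries.

In both cases, operations that do not depend on the unknown states are free.

Intermediate measurements and feedback are included, since measurements can be deferred. A copy costs one call and a reflection costs two, so a $(k,Q)$-protocol yields a $(k+2Q)$-call protocol.

**Definition 2.** Let $\mu_0>0$ and $1\le w\le v$. An instance has *parameters* $(\mu_0,w,v)$ if $\mu\ge\mu_0$, $|W|\le w$ and $V\le v$. For these parameters we set

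$$
\mathcal E(k,Q):=\frac{1}{\sqrt k+Q}\left(\frac{v}{\sqrt{\mu_0}}+\frac{w}{\mu_0\sqrt k}\right). \tag{2}
$$

We will show that $\mathcal E(k,Q)$ is the optimal error.

### B. Collective SWAP observables

We call $\Omega:=\Psi^{\otimes k}\otimes\Phi^{\otimes k}$ a *batch*. For a self-adjoint operator $h$ on $\mathcal H\otimes\mathcal H$, let

$$
G_h:=\frac1{k^2}\sum_{i,j=1}^k h_{ij},
$$

where $h_{ij}$ acts on the system parts of the $i$-th copy of $\Psi$ and the $j$-th copy of $\Phi$. This is a quantum U-statistic [14]. For $h=\mathtt{SWAP}$ it is the overlap estimator of Bădescu, O'Donnell and Wright [6], whose variance bound we adapt.

Put $K:=\mathtt{SWAP}\,(A\otimes B)$ and

$$
h_{\rm Re}:=\frac{K+K^\dagger}{2},\qquad h_{\rm Im}:=\frac{K-K^\dagger}{2i},\qquad h_\tau:=\mathtt{SWAP}\,\frac{A\otimes A+B\otimes B}{2}.
$$

**Lemma 1.** *In the state $\Omega$, the three corresponding observables $G_h$ have means $\operatorname{Re}F(A,B)$, $\operatorname{Im}F(A,B)$ and*

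$$
\tau:=\tfrac12\big[F(A,A)+F(B,B)\big],
$$

*respectively. Each has variance at most $\Delta_*^2:=2\tau/k+1/k^2$.*

**Proof.** See Appendix A. ∎

### C. The walk protocol

We now estimate a mean to an accuracy far below the standard deviation, without consuming more batches. The construction applies to any product state $\Omega=\psi_1\otimes\dots\otimes\psi_n$. For a batch, $n=2k$.

Let $P_i$ project the $i$-th register onto $\psi_i$. Add a label register with uniform state $u:=n^{-1/2}\sum_i|i\rangle$. For a bounded self-adjoint operator $Y$ on the $n$ registers, define the unitaries

$$
R:=\sum_{i=1}^n(2P_i-I)\otimes|i\rangle\langle i|,
$$

$$
D_Y:=\frac{I+iY}{I-iY}\otimes uu^\dagger-I\otimes(I-uu^\dagger),\qquad U_Y:=D_YR .
$$

The gate $D_Y$ does not depend on the unknown states. For a batch, controlled-$R$ uses one controlled reflection about $\Psi$ and one about $\Phi$: controlled-SWAP gates bring the selected register to the reflecting device and return it afterwards.

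**Lemma 2.** *Let $y:=\langle\Omega|Y|\Omega\rangle$. For every integer $t\ge0$,*

$$
\big\|(U_Y^{\,t}-e^{2it\arctan y})\,\Omega\otimes u\big\|\le2(1+t|y|)\sqrt n\,\|(Y-y)\Omega\| .
$$

**Proof.** See Appendix B. ∎

Thus the walk writes the mean into a phase and leaves the stored copies nearly unchanged. For $n=1$ it is the iteration of Ref. [9], up to conventions. As in that work, we read the phase by Hadamard tests and a binary search.

---

**Protocol 1. Refining a mean on a stored batch**

*Inputs:* Two copies of $\Omega$, a bounded observable $G$ with unknown mean $m$, an upper bound $\Delta>0$ on its standard deviation, and a number $M\ge1$.

*Protocol:* Let $E_j:=(4/3)^j\Delta/M$, and let $j_0$ be the least integer with $E_{j_0}\ge10\Delta$.

1. Measure $G$ on the first copy of $\Omega$. Call the outcome $m_{j_0}$.
2. Store the second copy together with a label in the state $u$. All the tests below act on this same memory.
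3. For $j=j_0,\dots,1$:
   - Set $t_j:=\lceil10^4j^3\sqrt n\,\Delta/E_j\rceil$ and $Y:=(G-m_j)/(2t_jE_j)$.
   - Repeat the following test $50j$ times. Prepare a control qubit in $|+\rangle$, apply controlled-$U_Y^{\,t_j}$, and measure the control in the basis $(|0\rangle\pm i|1\rangle)/\sqrt2$.
   - Let $s_j=\pm1$ be the majority sign, with ties broken arbitrarily. Set $m_{j-1}:=m_j+s_jE_j/4$.

*Output:* The number $m_0$.

---

**Lemma 3.** *With probability at least $0.9$, Protocol 1 satisfies $|m_0-m|\le\Delta/M$. It applies controlled-$R$ a number of times that depends only on $n$ and $M$ and is $O(M\sqrt n)$.*

**Proof.** See Appendix C. ∎

### D. Error of the protocol

The bound $\Delta$ need not be known in advance, because it can be estimated from one more batch.

**Proposition 1.** *There is a universal constant $C_1$ with the following property. For all $k\ge1$, $Q\ge0$ and $0<\delta\le1/2$, one can estimate $F(A,B)$ with error at most*

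$$
C_1\,\frac{\sqrt\tau+1/\sqrt k}{\sqrt k+Q}
$$

*and failure probability at most $\delta$, using $O(k\ln\frac1\delta)$ copies and $O(Q\ln\frac1\delta)$ reflections. No knowledge of $\tau$ is required.*

**Proof.** If $Q\le\sqrt k$, measure $G_{h_{\rm Re}}$ and $G_{h_{\rm Im}}$ on separate batches. By Chebyshev's inequality, both errors are at most $10\Delta_*$ with probability at least $0.98$.

If $Q>\sqrt k$, first measure $G_{h_\tau}$. With probability at least $0.99$, the outcome $\hat\tau$ obeys

$$
|\hat\tau-\tau|\le10\Delta_*\le\frac\tau2+\frac{110}k .
$$

Put $\tau':=2\max\{\hat\tau,0\}+220/k$ and $\Delta^2:=2\tau'/k+1/k^2$. On the above event, $\tau\le\tau'\le3\tau+440/k$, and hence $\Delta_*\le\Delta\le30\Delta_*$. Now run Protocol 1 for $G_{h_{\rm Re}}$ and for $G_{h_{\rm Im}}$, with $M=Q/\sqrt k$. This takes $O(Q)$ reflections. With overall probability at least $0.8$, both errors are at most $30\Delta_*\sqrt k/Q$.

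Since $\sqrt k\,\Delta_*\le\sqrt{2\tau}+1/\sqrt k$, the error has the stated form in both cases. Finally, take the medians of the real and imaginary parts over $O(\ln\frac1\delta)$ independent runs. ∎

**Theorem 1.** *There is a universal constant $C$ with the following property. For all $k\ge1$, $Q\ge0$ and $0<\delta\le1/2$, there is a protocol with $O(k\ln\frac1\delta)$ copies and $O(Q\ln\frac1\delta)$ reflections whose output satisfies*

$$
\Pr\big[\,|\widehat W-W|\le C\,\mathcal E(k,Q)\,\big]\ge1-\delta
$$

*on every instance with parameters $(\mu_0,w,v)$ such that $C\,\mathcal E(k,Q)\le w$. The protocol does not depend on $\mu_0$, $w$ or $v$.*

**Proof.** Apply Proposition 1 to $\nu:=F(A,I)$, for which $\tau=\mu(1+V^2)/2\le\mu v^2$. Apply it also to $\mu=F(I,I)$, for which $\tau=\mu$. Use failure probability $\delta/2$ for each. The estimates then obey

$$
|\hat\nu-\nu|\le C_1\mu\,\mathcal E,\qquad|\hat\mu-\mu|\le C_1\mu\,\mathcal E/w .
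$$

With $C:=4C_1$, the hypothesis gives $|\hat\mu|\ge\mu/2$. Therefore

$$
\left|\frac{\hat\nu}{\hat\mu}-W\right|=\frac{|(\hat\nu-\nu)-W(\hat\mu-\mu)|}{|\hat\mu|}\le C\,\mathcal E. \qquad ∎
$$

The same proof applies to the double weak value $W_2(A,B)$. In that case $w$ must bound $|W_2(A,B)|$, and $v^2$ must bound both $W_2(A,A)$ and $W_2(B,B)$.

## III. Optimality of the protocol

### A. The lower bound

Both terms in Eq. (2) are necessary, for every division of the resources between copies and reflections.

**Theorem 2.** *There is a universal constant $c>0$ with the following property. Let $1\le w\le v\le(8\mu_0)^{-1/2}$. Suppose that, for all finite-dimensional $\mathcal H,\mathcal R$ and every $A$, some $(k,Q)$-protocol estimates $W$ to error $\epsilon$, with probability at least $2/3$, on all instances with parameters $(\mu_0,w,v)$. Then*

$$
\epsilon\ge c\,\min\{w,\ \mathcal E(k,Q)\}.
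$$

*For $T$-call protocols, the same bound holds with $k=Q=T$.*

**Proof.** See Appendix D. ∎

Since $V\le\mu^{-1/2}$ always holds, the restriction on $v$ costs only a constant factor in its range.

The first term of Eq. (2) follows from a comparison of two nearby states. The second rests on the following tradeoff. For a unit vector $\chi\in\mathbb C^d\otimes\mathbb C^d$, let $p(\chi)$ be the purity of its marginal. Let

$$
U_\chi:=I-(e-\chi)(e-\chi)^\dagger ,
$$

where $e$ is an extra unit vector orthogonal to $\mathbb C^d\otimes\mathbb C^d$. This unitary is its own inverse and maps $e$ to $\chi$.

**Proposition 2.** *Let $n\ge1$, $q\ge0$ and $r\ge100\sqrt n(\sqrt n+q)$ be integers. For all sufficiently large $d$, no algorithm with $n$ copies of $\chi$ and $q$ controlled reflections about $\chi$ distinguishes*

$$
p(\chi)\in\Big[\frac{0.9}{r},\frac{1.1}{r}\Big]\qquad\text{from}\qquad p(\chi)\in\Big[\frac{0.9}{2r},\frac{1.1}{2r}\Big]
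$$

*with success probability at least $2/3$ on every such input. If $q=n$, the same holds for algorithms with $n$ controlled calls to $U_\chi$.*

**Proof.** See Appendix E. ∎

For $q=0$, this is essentially the quantum collision bound of Childs, Harrow and Wocjan [15]. Sample-to-query lifting [16] turns that bound into $\Omega(r^{1/2})$ calls, whereas Theorem 2 needs the $\Omega(r^{2/3})$ supplied by Proposition 2. We obtain it by keeping the random input in a quantum register, in the spirit of Zhandry's compressed oracles [17]. After $n$ copies have been issued, one reflection distinguishes the two cases with amplitude only $O(\sqrt n/r)$.

### B. Comparison with earlier schemes

**Corollary 1.** *Let $1\le w\le v\le(8\mu_0)^{-1/2}$ and $0<\epsilon<cw$, where $c\le 1$ is the constant of Theorem 2. The number of calls needed to estimate weak values with parameters $(\mu_0,w,v)$, in every dimension, to error $\epsilon$ and with probability $2/3$, is*

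$$
T=\Theta\!\left(\frac{v}{\epsilon\sqrt{\mu_0}}+\Big(\frac{w}{\epsilon\mu_0}\Big)^{2/3}\right). \tag{3}
$$

**Proof.** The quantity $\mathcal E(T,T)$ lies within a factor of two of $v/(T\sqrt{\mu_0})+w/(\mu_0T^{3/2})$. Apply Theorems 1 and 2 with $k=Q$. ∎

The table lists the costs at constant confidence, up to constant factors.

| Method | Resource | Cost |
|---|---|---|
| Controlled SWAP [5] | copies | $w^2/(\epsilon\mu_0)^2$ |
| Estimator of [6] with $A$ inserted (the case $Q=0$) | copies | $v^2/(\epsilon^2\mu_0)+w/(\epsilon\mu_0)$ |
| Amplitude estimation [8] applied to [5] | calls | $w/(\epsilon\mu_0)$ |
| This work (optimal) | calls | $v/(\epsilon\sqrt{\mu_0})+(w/(\epsilon\mu_0))^{2/3}$ |

Because $v\le\mu_0^{-1/2}$, the last entry never exceeds the others by more than a constant factor. For fixed $\epsilon$, $w$ and $v$, the four costs scale as $\mu_0^{-2}$, $\mu_0^{-1}$, $\mu_0^{-1}$ and $\mu_0^{-2/3}$. Weak measurement schemes for mixed states also use purifications. According to Ref. [5], their cost scales as $d/\mu$ with the purification of Ref. [3], where $d$ is the system's dimension, and as $1/\mu^2$ with the purification proposed in Ref. [5].

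The dependence on the double weak value cannot be removed. If $w=1$ and $v$ is of order $\mu_0^{-1/2}$, Theorem 2 shows that the first and third rows are already optimal for their respective resources.

The tradeoff also quantifies the value of stored copies. With a bounded number of copies, the optimal number of reflections is of order $w/(\epsilon\mu_0)$, as in amplitude estimation. With $k\ge w^2/(v^2\mu_0)$, a threshold independent of $\epsilon$, only $O(v/(\epsilon\sqrt{\mu_0}))$ reflections are needed.

Finally, when one state is pure, Fang and Wang [18] estimate $\sqrt\mu$ to additive error $\eta$ with $O(1/\eta)$ calls. Proposition 2, with $r$ of order $\eta^{-2}$, shows that two mixed states require $\Omega(\eta^{-4/3})$ calls.

## IV. Conclusions and outlook

We have determined the optimal dimension-independent error for weak value estimation from copies and reflections, Eq. (2), and the optimal number of calls to the preparation circuits, Eq. (3). The result gives the double weak value $W_2(A,A)$ an operational role: it sets the worst-case cost of estimating the ordinary weak value at high precision.

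We counted only the resources that depend on the unknown states, and we did not optimize constants. Our protocol stores many copies and uses $A$ coherently, while the scheme of Ref. [5] needs two registers, a control qubit and a possibly noisy measurement. Two questions remain open. One is the optimal cost at a given finite dimension, since Proposition 2 takes the dimension to be large. The other is whether the same tradeoff holds when $k$ limits the quantum memory instead of the number of copies.

## Appendix A: Proof of Lemma 1

The mean of $G_h$ is $m=\operatorname{Tr}[h(\rho\otimes\sigma)]$. The stated values follow from $\operatorname{Tr}[\mathtt{SWAP}(X\otimes X')]=\operatorname{Tr}[XX']$.

Define $h_1:=\operatorname{Tr}_2[h(I\otimes\sigma)]$ and $h_2:=\operatorname{Tr}_1[h(\rho\otimes I)]$. Decompose

$$
h(\Psi\otimes\Phi)=m\,\Psi\otimes\Phi+\alpha\otimes\Phi+\Psi\otimes\beta+\gamma ,
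$$

where $\alpha=(h_1-m)\Psi\perp\Psi$, $\beta=(h_2-m)\Phi\perp\Phi$ and $\gamma\in\Psi^\perp\otimes\Phi^\perp$. Then

$$
(G_h-m)\Omega=\frac1k\sum_i\alpha_i+\frac1k\sum_j\beta_j+\frac1{k^2}\sum_{i,j}\gamma_{ij},
$$

where the subscripts indicate which factors of $\Omega$ have been replaced. All these vectors are mutually orthogonal, so

$$
\|(G_h-m)\Omega\|^2\le\frac{\operatorname{Tr}[\rho h_1^2]+\operatorname{Tr}[\sigma h_2^2]}{k}+\frac{\|h\|^2}{k^2}.
$$

All three kernels have norm at most one. For $h_{\rm Re}$ and $h_{\rm Im}$, the operator $h_1$ is the real or imaginary part of $Z:=B\sigma A$. Hence

$$
h_1^2\le\tfrac12(Z^\dagger Z+ZZ^\dagger)\le\tfrac12(A\sigma A+B\sigma B).
$$

For $h_\tau$, the operator $h_1=\frac12(A\sigma A+B\sigma B)$ lies between $0$ and $I$, so $h_1^2$ obeys the same final bound. Thus $\operatorname{Tr}[\rho h_1^2]\le\tau$ in every case. The same argument with $Z=A\rho B$ gives $\operatorname{Tr}[\sigma h_2^2]\le\tau$. ∎

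## Appendix B: Proof of Lemma 2

We construct an approximate eigenvector of $U_Y$. The correction $z$ below plays the role of a catalyst in the sense of Ref. [19].

The operator $N:=\sum_i(I-P_i)$ has kernel $\mathbb C\Omega$ and is at least $I$ on $\Omega^\perp$. Since $\xi:=(Y-y)\Omega$ lies in $\Omega^\perp$, we can define

$$
z:=\sqrt n\sum_i(I-P_i)N^{-1}\xi\otimes|i\rangle .
$$

Directly from this definition,

$$
Rz=-z,\qquad z=\xi\otimes u+z_\perp,\qquad\|z\|^2=n\langle\xi|N^{-1}|\xi\rangle\le n\|\xi\|^2,
$$

where $(I\otimes u^\dagger)z_\perp=0$.

Let $x:=(1-iy)\,\Omega\otimes u+iz$. Since $R$ fixes $\Omega\otimes u$,

$$
Rx=(I-iY)\Omega\otimes u-iz_\perp .
$$

Applying $D_Y$ gives

$$
U_Yx=(I+iY)\Omega\otimes u+iz_\perp=(1+iy)\,\Omega\otimes u+iz .
$$

With $\lambda:=(1+iy)/(1-iy)=e^{2i\arctan y}$, this reads $(U_Y-\lambda)x=i(1-\lambda)z$. As $|1-\lambda|\le2|y|$, telescoping yields $\|(U_Y^t-\lambda^t)x\|\le2t|y|\,\|z\|$. Therefore

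$$
|1-iy|\,\|(U_Y^t-\lambda^t)\,\Omega\otimes u\|=\|(U_Y^t-\lambda^t)(x-iz)\|\le(2t|y|+2)\|z\| .
$$

The claim follows from $|1-iy|\ge1$. ∎

## Appendix C: Proof of Lemma 3

Call a record of outcomes *valid at level $j$* if $|m-m_j|\le E_j$. By Chebyshev's inequality, the first measurement is valid at level $j_0$ with probability at least $0.99$. Fix such an outcome.

At a valid level $j\geq1$, the mean $y=(m-m_j)/(2t_jE_j)$ obeys $t_j|y|\le1/2$. With $\theta:=2t_j\arctan y$, Lemma 2 gives

$$
\|(U_Y^{t_j}-e^{i\theta})\,\Omega\otimes u\|\le\frac{3\sqrt n\,\Delta}{2t_jE_j}\le\frac{1.5\times10^{-4}}{j^3}. \tag{C1}
$$

**The ideal process.** First replace each $U_Y^{t_j}$ by the scalar $e^{i\theta}$. The memory then stays in the state $\Omega\otimes u$. Within a round, the signs are independent, with probabilities $(1\pm\sin\theta)/2$.

Suppose the record is valid at level $j$. If $|m-m_j|\le E_j/2$, either sign gives validity at level $j-1$, because $E_{j-1}=3E_j/4$.

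Otherwise, validity at level $j-1$ follows if $s_j$ is the sign of $m-m_j$. In this case $0.45\le|\theta|\le1$, since $0.9|y|\le|\arctan y|\le|y|$ for $|y|\le1/2$. Each test therefore gives the correct sign with probability at least $0.7$. By Hoeffding's inequality, the majority fails with probability at most $e^{-2(0.2)^2\cdot50j}=e^{-4j}$.

Hence the ideal record is valid at all levels with probability at least $1-\sum_{j\ge1}e^{-4j}>0.98$.

**The actual process.** Defer all measurements. In both processes, insert after each round the projector onto records that are valid at the new level. Every step is then a contraction. The squared norm of the final vector is the probability of validity at all levels.

Replace the tests one at a time, keeping ideal tests before the replaced one and actual tests after it. The vector entering the replaced test is supported on valid records and has memory $\Omega\otimes u$, so Eq. (C1) applies. The two final vectors thus differ by at most

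$$
\sum_{j\ge1}50j\cdot\frac{1.5\times10^{-4}}{j^3}<0.013 .
$$

The overall success probability is at least $0.99\,(\sqrt{0.98}-0.013)^2>0.9$.

**Cost.** The numbers $j_0$ and $t_j$ depend only on $n$ and $M$. Since $E_j<14\Delta$, the ceiling in $t_j$ costs at most a factor of two. Therefore

$$
\sum_j50j\,t_j\le10^6M\sqrt n\sum_{j\ge1}j^4(3/4)^j=O(M\sqrt n). \qquad ∎
$$

## Appendix D: Proof of Theorem 2

Write $\psi_\theta:=\cos\theta|0\rangle+\sin\theta|1\rangle$ and $\mathsf X:=|0\rangle\langle1|+|1\rangle\langle0|$. The hypotheses imply $\mu_0\le1/8$. For a $T$-call protocol, read $k=Q=T$ throughout.

**The first term.** Choose $\beta$ with $\cos2\beta=1-4\mu_0\ge1/2$. On two qubits, let

$$
\rho_x:=\frac12\sum_\pm|\pm\rangle\langle\pm|\otimes\psi_{x\pm\beta}\psi_{x\pm\beta}^\dagger,\qquad\sigma:=\frac I2\otimes|1\rangle\langle1|,\qquad A:=v\sqrt{\mu_0}\;I\otimes\mathsf X .
$$

Direct calculation gives

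$$
\mu=\frac{1-\cos2x\cos2\beta}{4},\qquad F(A,I)=\frac{v\sqrt{\mu_0}}{4}\sin2x\cos2\beta,\qquad F(A,A)\le\frac{v^2\mu_0}{2}.
$$

For $0\le x\le(w/v)\sqrt{\mu_0}$, we have $\mu_0\le\mu\le\mu_0+x^2/2\le3\mu_0/2$ and $x\le\sin2x\le2x$. The weak value $W_x$ therefore satisfies

$$
\frac{vx}{12\sqrt{\mu_0}}\le W_x\le\frac{vx}{2\sqrt{\mu_0}}\le w .
$$

All these instances have parameters $(\mu_0,w,v)$, and $W_0=0$.

Take the purifications $\Psi_x:=2^{-1/2}\sum_\pm|\pm\rangle\otimes\psi_{x\pm\beta}\otimes|\pm\rangle$, and fix $\Phi$. Since $\langle\Psi_0|\Psi_x\rangle=\cos x$, the $k$-fold tensor powers differ in norm by at most $x\sqrt k$. The two reflections differ by at most $2x$. The preparation unitaries can be chosen to differ by at most $x$, because $\Psi_x$ is obtained from $\Psi_0$ by rotating one qubit through the angle $x$.

In either model, the final states for $0$ and $x$ thus differ by at most $2x(\sqrt k+Q)$. Choose

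$$
x=\min\left\{\frac wv\sqrt{\mu_0},\ \frac1{8(\sqrt k+Q)}\right\}.
$$

The output distributions then have total variation distance at most $1/4$. If $2\epsilon<W_x$, correctness would force this distance to be at least $1/3$. Hence

$$
\epsilon\ge\frac1{24}\min\left\{w,\ \frac{v}{8\sqrt{\mu_0}\,(\sqrt k+Q)}\right\}. \tag{D1}
$$

**The second term.** Let $\chi\in\mathbb C^d\otimes\mathbb C^d$ have marginal $\omega$ and purity $p$. Now choose $\beta\in(0,\pi/4]$ with $\sin^2\beta=4\mu_0$. On $\mathcal H=\mathbb C^2\oplus\mathbb C^d$, let

$$
\rho:=\tfrac12\psi_\beta\psi_\beta^\dagger\oplus\tfrac12\omega,\qquad\sigma:=\tfrac12|1\rangle\langle1|\oplus\tfrac12\omega,\qquad A:=(w\tan\beta)\,\mathsf X\oplus0 .
$$

Then $\|A\|^2\le8w^2\mu_0\le1$, and

$$
\mu=\mu_0+\frac p4,\qquad F(A,A)=w^2\mu_0,\qquad W=\frac{w}{1+p/(4\mu_0)} .
$$

These instances also have parameters $(\mu_0,w,v)$.

Take $\mathcal R=(\mathbb C^d\otimes\mathbb C^d)\oplus\mathbb C^d$ and

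$$
\Psi=\frac{(\psi_\beta\otimes\chi)\oplus\chi}{\sqrt2},\qquad\Phi=\frac{(|1\rangle\otimes\chi)\oplus\chi}{\sqrt2}.
$$

In each first summand, all of $\chi$ lies in $\mathcal R$. In each second summand, $\chi$ is shared between $\mathcal H$ and $\mathcal R$.

Both vectors are images of $\chi$ under known isometries. A copy of either vector therefore costs one copy of $\chi$, and a controlled reflection about either costs one controlled reflection about $\chi$. Likewise, a preparation unitary for either can be built from one controlled call to $U_\chi$ and fixed unitaries. Proposition 2 thus applies with $n=2k$, $q=2Q$ and

$$
r:=\left\lceil\max\{300\sqrt k(\sqrt k+Q),\ 1/\mu_0\}\right\rceil .
$$

The two purity intervals are separated by $0.35/r$. For $p\le1.1/r\le1.1\mu_0$, we have $|dW/dp|\ge w/(7\mu_0)$. The corresponding weak values are therefore separated by at least $w/(20r\mu_0)$. An estimate with less than half this error would contradict Proposition 2, so

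$$
\epsilon\ge\frac{w}{40r\mu_0}\ge\frac1{80}\min\left\{w,\ \frac{w}{300\mu_0\sqrt k\,(\sqrt k+Q)}\right\}. \tag{D2}
$$

Averaging Eqs. (D1) and (D2) proves the theorem. ∎

## Appendix E: Proof of Proposition 2

Throughout, $o(1)$ refers to $d\to\infty$ at fixed $n,q,r$, uniformly over algorithms. Controls and idle registers do not affect the operator norm estimates, and we omit them.

### 1. A random input

Let $a$ and $b$ be $d\times r$ matrices of independent standard complex Gaussians. Define

$$
g_{ij}:=\frac1{d\sqrt r}\sum_{\alpha=1}^ra_{i\alpha}b_{j\alpha},\qquad\chi:=g/\|g\| ,
$$

where $g$ is viewed as a vector in $\mathbb C^d\otimes\mathbb C^d$. The matrices $a^\dagger a/d$ and $b^\dagger b/d$ converge to $I_r$ in all moments. Hence $\|g\|\to1$ in $L^4$, and $p(\chi)\to1/r$ in probability.

Let $P_r$ be the algorithm's acceptance probability, averaged over this ensemble. A successful algorithm has $|P_r-P_{2r}|\ge1/3-o(1)$. We will show that $|P_r-P_{2r}|\le0.12+o(1)$.

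Let $L^2$ be the space of square-integrable functions of $(a,b)$. For a random vector $h$, let $\hat h$ be the map that sends $f\in L^2$ to the vector-valued function $fh$. Running the algorithm for all $(a,b)$ at once, with measurements deferred, produces a unit vector in $L^2\otimes(\text{workspace})$. The number $P_r$ is its squared norm after a projection on the workspace. A copy, a reflection and a call act, respectively, as

$$
\hat\chi,\qquad2\hat\chi\hat\chi^\dagger-I,\qquad I-(\hat e-\hat\chi)(\hat e-\hat\chi)^\dagger. \tag{E1}
$$

### 2. Reduction to holomorphic polynomials

Let $\mathcal P_\ell\subset L^2$ consist of the homogeneous polynomials of degree $\ell$ in the $g_{ij}$, without complex conjugates. These spaces are mutually orthogonal by phase invariance. Put $\mathcal P:=\bigoplus_{\ell\le n}\mathcal P_\ell$. Define $\Gamma_r:\mathcal P\to\mathcal P\otimes\mathbb C^{d^2}$ to equal $\hat g$ on degrees below $n$, and zero on degree $n$.

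**Lemma 4.** *Replacing $\hat\chi$ by $\Gamma_r$ in Eq. (E1) changes the final vector by $o(1)$.*

**Proof.** Gaussian hypercontractivity [20] states that $\|f\|_4\le3^{s/2}\|f\|_2$ for a real polynomial of degree at most $s$ in independent real Gaussians. The triangle inequality, applied to the sum of the squared components, extends this to vector-valued polynomials. Since $\|g-\chi\|=|\|g\|-1|$, Hölder's inequality shows that $\hat g-\hat\chi$ and $\hat g^\dagger-\hat\chi^\dagger$ have norm $o(1)$ on polynomials of bounded degree.

Next, let $z\in\mathbb C^d$ be a standard complex Gaussian vector. On holomorphic polynomials, multiplication by $z_i$ is adjoint to $\partial_i$. For a tuple $f=(f_i)$ of holomorphic polynomials of degree at most $n$, the relation $[\partial_i,z_j]=\delta_{ij}$ gives

$$
\Big\|\sum_i\bar z_if_i\Big\|^2=\|f\|^2+\Big\|\sum_i\partial_if_i\Big\|^2,\qquad\Big\|\sum_i\partial_if_i\Big\|^2\le(d+n)\|f\|^2 .
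$$

The second bound follows by taking adjoints in the identity $\sum_i\|z_if'\|^2=(d+\deg f')\|f'\|^2$, valid for homogeneous $f'$. Moreover, $\sum_i\partial_if_i$ is the holomorphic projection of $\sum_i\bar z_if_i$. Thus the map $f\mapsto\sum_i\bar z_if_i$ is the sum of a derivative term of norm at most $\sqrt{d+n}$ and a remainder of norm one.

Apply this decomposition to the columns $a_{\cdot\alpha}$ and $b_{\cdot\alpha}$, which belong to different tensor factors of $L^2$. On $\mathcal P\otimes\mathbb C^{d^2}$, the operator $\hat g^\dagger$ differs from

$$
\partial:\ (f_{ij})\mapsto\frac1{d\sqrt r}\sum_{i,j,\alpha}\frac{\partial^2f_{ij}}{\partial a_{i\alpha}\partial b_{j\alpha}}
$$

by at most $\sqrt r\,(2\sqrt{d+n}+1)/d=o(1)$. For a polynomial $f$ in $g$, the chain rule gives

$$
\sum_\alpha\frac{\partial^2f}{\partial a_{i\alpha}\partial b_{j\alpha}}=\frac1{d\sqrt r}\left(r\frac{\partial f}{\partial g_{ij}}+\sum_{i',j'}g_{i'j'}\frac{\partial^2f}{\partial g_{i'j}\partial g_{ij'}}\right).
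$$

Hence $\partial$ maps $\mathcal P_\ell\otimes\mathbb C^{d^2}$ into $\mathcal P_{\ell-1}$, and so $\partial=\Gamma_r^\dagger$.

In the modified evolution, a reflection preserves the degree, while a copy or a call raises it by at most one. The cutoff in the definition of $\Gamma_r$ is therefore never used. Since $\hat\chi$ is an isometry, the estimates above show that each operation in Eq. (E1) differs from its replacement by $o(1)$ on the vectors of the modified evolution. The actual operations preserve norms, so these finitely many errors add. ∎

### 3. Comparison of different ranks

We now represent the spaces $\mathcal P_\ell$ in a way that does not depend on $r$.

On $(\mathbb C^d\otimes\mathbb C^d)^{\otimes\ell}$, let $\pi\otimes\pi'$ permute the left factors by $\pi$ and the right factors by $\pi'$. Let $\Pi_\ell:=\frac1{\ell!}\sum_\pi\pi\otimes\pi$ be the projector onto the symmetric subspace $\mathcal S_\ell$.

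The Jucys–Murphy operators $J_j:=\sum_{i<j}(i\,j)\otimes I$ commute with one another. They satisfy Jucys's identity [21]

$$
\Lambda_\ell:=\prod_{j=1}^\ell\Big(I+\frac{J_j}r\Big)=\sum_{\pi\in S_\ell}r^{\operatorname{cyc}(\pi)-\ell}\,\pi\otimes I ,
$$

where $\operatorname{cyc}$ counts cycles. The operator $\Lambda_\ell$ is real symmetric and commutes with $\Pi_\ell$. It is positive definite for $\ell\le n$, because $\|J_j\|<n<r$. Wick's formula gives

$$
\mathbb E\big[(gg^\dagger)^{\otimes\ell}\big]=\frac1{(d^2r)^\ell}\sum_{\pi,\pi'}r^{\operatorname{cyc}(\pi\pi'^{-1})}\,\pi\otimes\pi'=\frac{\ell!}{d^{2\ell}}\Lambda_\ell\Pi_\ell .
$$

It follows that

$$
t^{\mathsf T}g^{\otimes\ell}\ \longmapsto\ \sqrt{\ell!}\;d^{-\ell}\Lambda_\ell^{1/2}\,t\qquad(t\in\mathcal S_\ell) \tag{E2}
$$

is a unitary from $\mathcal P_\ell$ onto $\mathcal S_\ell$. It acts only on the input register, so it does not affect acceptance probabilities.

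For a real function $\varphi$ and $t\in\mathcal S_\ell$ with $\ell<n$, define

$$
\Gamma[\varphi]\,t:=\frac{\sqrt{\ell+1}}d\sum_{x=1}^{d^2}\Big(\Pi_{\ell+1}\,\varphi(J_{\ell+1})\,(t\otimes|x\rangle)\Big)\otimes|x\rangle ,
$$

and set $\Gamma[\varphi]=0$ on $\mathcal S_n$. Since $\Lambda_{\ell+1}=(I+J_{\ell+1}/r)(\Lambda_\ell\otimes I)$, the map (E2) turns $\Gamma_r$ into $\Gamma[\varphi]$ with $\varphi(s)=\sqrt{1+s/r}$. Put $\Gamma_\infty:=\Gamma[1]$.

**Lemma 5.** *One has $\|\Gamma_r\|,\|\Gamma_\infty\|\le1+o(1)$ and $\|\Gamma_r-\Gamma_\infty\|\le\sqrt n/r+o(1)$.*

**Proof.** Different degrees have orthogonal images, so it suffices to consider a unit vector $t\in\mathcal S_\ell$. Write $J:=J_{\ell+1}$ and let $s_i$ be the transposition of $i$ and $\ell+1$. The operator $\varphi(J)$ commutes with $\Pi_\ell$, and

$$
(\ell+1)\Pi_{\ell+1}=\Big(I+\sum_{i\le\ell}s_i\otimes s_i\Big)\Pi_\ell .
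$$

Insert this into $\|\Gamma[\varphi]t\|^2$. The sum over $x$ becomes a partial trace over the last left and right factors. The right trace gives $dI$ for the identity and $I$ for each $s_i$. Writing $\operatorname{Tr}_L$ for the left trace, we obtain

$$
\|\Gamma[\varphi]t\|^2=\frac1d\langle t|\operatorname{Tr}_L[\varphi(J)^2]|t\rangle+\frac1{d^2}\sum_{i\le\ell}\langle t|\operatorname{Tr}_L[\varphi(J)s_i\varphi(J)]|t\rangle .
$$

The second term has modulus at most $\ell\|\varphi(J)\|^2/d=o(1)$.

For the first term, use

$$
\operatorname{Tr}_L[J]=\ell I,\qquad\operatorname{Tr}_L[J^2]=\ell d\,I+\sum_{\substack{i,j\le\ell\\ i\ne j}}(i\,j).
$$

The choices $\varphi=1$ and $\varphi(s)=\sqrt{1+s/r}$ give the first two bounds. For $\varphi(s)=\sqrt{1+s/r}-1$, we have $\varphi(J)^2\le J^2/r^2$. Hence $\|(\Gamma_r-\Gamma_\infty)t\|^2\le\ell/r^2+o(1)$. ∎

**Lemma 6.** *The vectors obtained by issuing $n$ copies with $\Gamma_r$ and with $\Gamma_\infty$ differ by at most $n/r+o(1)$.*

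**Proof.** By Eq. (E2), the first vector is

$$
\sqrt{n!}\;d^{-n}\sum_x\Lambda_n^{1/2}\Pi_n|x\rangle\otimes|x\rangle ,
$$

where $x$ runs over the product basis. The second is the same vector with $\Lambda_n$ replaced by $I$. Since $(\Lambda_n^{1/2}-I)^2\le(\Lambda_n-I)^2$, their squared distance is at most $n!\,d^{-2n}\operatorname{Tr}[(\Lambda_n-I)^2\Pi_n]$.

For a permutation $\kappa$,

$$
n!\,d^{-2n}\operatorname{Tr}[(\kappa\otimes I)\Pi_n]=\sum_\pi d^{\operatorname{cyc}(\kappa\pi)+\operatorname{cyc}(\pi)-2n}=\delta_{\kappa,\mathrm{id}}+o(1).
$$

Up to $o(1)$, the bound therefore equals the coefficient of the identity in $(\Lambda_n-I)^2$. That coefficient is

$$
\sum_{\pi\ne\mathrm{id}}r^{2(\operatorname{cyc}(\pi)-n)}=\prod_{j=0}^{n-1}\Big(1+\frac j{r^2}\Big)-1\le e^{n^2/(2r^2)}-1\le\frac{n^2}{r^2}. \qquad ∎
$$

### 4. Conclusion of the proof

Run the algorithm once with $\Gamma_r$ and once with $\Gamma_\infty$ in place of $\hat\chi$.

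For either choice of $\Gamma$, Lemma 5 shows that $2\Gamma\Gamma^\dagger-I$ has norm at most $1+o(1)$. The same is true of $I-(\hat e-\Gamma)(\hat e-\Gamma)^\dagger$, because $\hat e^\dagger\Gamma=0$ implies $\|\hat e-\Gamma\|^2\le2+o(1)$. Lemma 5 also shows that changing $\Gamma_r$ to $\Gamma_\infty$ changes either operator by at most $4\sqrt n/r+o(1)$.

Together with Lemma 6, this bounds the distance between the two final vectors by

$$
\frac{n+4q\sqrt n}{r}+o(1)\le0.04+o(1).
$$

For an algorithm with $n$ calls, the term $n/r$ is absent and $q=n$, so the same bound holds.

For rank $2r$, the corresponding distance is at most $0.02+o(1)$. The evolution with $\Gamma_\infty$ is the same for both ranks. By Lemma 4 and the triangle inequality,

$$
\big|\sqrt{P_r}-\sqrt{P_{2r}}\big|\le0.06+o(1).
$$

Hence $|P_r-P_{2r}|\le0.12+o(1)$, which rules out success probability $2/3$ for large $d$. ∎
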